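# The Orlicz–Gauss curvature flow without symmetry and beyond the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Lu proved that a volume-preserving Gauss curvature flow subconverges to a solution of the Orlicz–Minkowski problem, for even data and two classes of subcritical Orlicz functions. We remove the evenness assumption in the Orlicz analogue of the range $p<1$, by suitably positioning an arbitrary initial body. We find the exact threshold for smooth convergence. We also treat supercritical Orlicz functions with any power behaviour at infinity, apart from at most $n-1$ explicit exponents. For analytic Orlicz functions we upgrade smooth subconvergence to convergence.

## 1. Introduction

Let $n\ge2$, and let $f\in C^\infty(\mathbb S^{n-1})$ and $\varphi\in C^\infty(0,\infty)$ be positive. A *smooth body* is a convex body with smooth, uniformly convex boundary. For a support function $h$ put $b=b[h]=\nabla^2h+h\,\mathrm{Id}$.

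Start from a smooth body of volume $V$ with the origin in its interior. The flow of Liu and Lu [LL] is

$$h_t=h-\eta(t)\frac{f\,h}{\varphi(h)\det b},\qquad \eta(t)=\frac{nV}{\int_{\mathbb S^{n-1}} fh/\varphi(h)}.\tag{F}$$

Its stationary points solve the Orlicz–Minkowski problem

$$\varphi(h)\det b=\eta f\quad\text{for some constant }\eta>0.\tag{E}$$

If $\varphi(0+)=0$, a *weak solution* of (E) is a convex body $K\ni0$ whose surface area measure satisfies $\varphi(h_K)\,dS_K=\eta f\,dx$.

Let $[0,T)$ be the maximal interval on which (F) has a smooth solution with $h>0$ and $b>0$, and let $K_t$ be the corresponding bodies. The solution is *immortal* if $T=\infty$. It is *regular* if also $C^{-1}\le h\le C$ for all time. For a regular solution, every sequence $t_j\to\infty$ has a subsequence along which $h$ converges in $C^\infty$ to a positive, uniformly convex solution of (E) (Lemma 1).

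Put

$$\Phi(s)=\int_1^s\frac{dr}{\varphi(r)},\qquad p(s)=1-\frac{s\varphi'(s)}{\varphi(s)}.$$

In the $L_p$ case $\varphi=s^{1-p}$ we have $p(s)\equiv p$.

### Previous results

Liu and Lu [LL, Theorem 1] proved that the solution is regular if $f$ and $K_0$ are origin-symmetric and one of the following holds:

- $\Phi(0)>-\infty$ and $\Phi(\infty)=\infty$;
- $\Phi(\infty)<\infty$, and $\Phi(s)=O(s^p)$ at $0$ for some $p\in(-n,0)$.

The strongest related results that I know are these.

- Bryan, Ivaki and Scheuer [BIS2] prove subconvergence of a normalized expanding flow for even data. They cover the two cases above and two more in which $\int_0^1|\Phi|<\infty$. They remark that they could not obtain full convergence for this flow. Their smooth result for non-even data uses a barrier condition modelled on $p>n$. Ding and Li [DL] give dual Orlicz extensions.
- For powers and non-even data, [BIS1] treats an expanding flow for $-n<p\le1-n$. The translation-invariant flow by a power of the Gauss curvature has smooth limits for $-n<p\le2-n$ (Andrews [A2]) and weak limits for $-n<p<1$ (Böröczky and Guan [BG]). That flow agrees with (F) only for $p=0$.
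- Variational methods solve (E), also for rough data, in the even case [HLYZ] and in Orlicz analogues of $0<p<1$ [JL] and $-n<p<0$ [BBC].
- Guang, Li and Wang [GLW] solve (E) for powers $p<-n$, by choosing an initial ellipsoid topologically. Li and Yi [LY] apply that method to a Musielak–Orlicz problem.

### New results

We use two conditions.

**(S)** As $s\to0$, either $\Phi(s)=o(s^{-n})$, or $\Phi(s)=O(s^{-n})$ and $\Phi(\infty)=\infty$.

**(R)** The function $p(s)$ is bounded on $(0,\infty)$, and $\limsup_{s\to0}p(s)<1$.

**Theorem A (no symmetry).** *Assume (S) and (R).*

*(a) For every $f$ and every smooth body $K$ there is $z\in\operatorname{int}K$ such that the solution starting from $K-z$ is immortal. A choice of $z$ is necessary: the existence time tends to $0$ as $z\to\partial K$.*

*(b) Every immortal solution is bounded. Each of its Hausdorff limit points as $t\to\infty$ is a weak solution of (E) of volume $V$.*

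*(c) If $\int_0^1 s^{n-2}\varphi(s)^{-1}ds=\infty$, every immortal solution is regular.*

*(d) Suppose this integral is finite and $\varphi$ is nondecreasing. Then for every $V$ there are $f$ and an immortal solution none of whose limit points is a smooth positive solution of (E).*

**Theorem B (supercritical growth).** *Assume one of the following.*

*(i) $\Phi(\infty)<\infty$, and $s^n\Phi(s)\to-\infty$ as $s\to0$.*

*(ii) $p(s)$ has finite limits $p_0<-n$ at $0$ and $p_\infty$ at $\infty$, and with $q=\max(p_\infty,0)$,*

$$p_0\ne-n-\frac{kq}{n-k}\qquad(k=1,\dots,n-1).\tag{1.1}$$

*Then for every $f$, every smooth body $K$ has a volume-preserving affine image from which the solution is regular. If $f$ and $K$ are origin-symmetric, the affine map can be taken linear.*

**Theorem C (symmetric data).** *Assume only (S). Suppose $f$ and $K_0$ are invariant under a subgroup of $O(n)$ with no nonzero fixed vector. Then the solution is regular.*

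**Theorem D (full convergence).** *If $\varphi$ is real analytic, every regular solution converges in $C^\infty$ as $t\to\infty$. The function $f$ need only be smooth.*

Theorem C contains the theorem of Liu and Lu, since both of their hypotheses imply (S). For powers, Theorems A and B cover all $p<1$ with $p\neq-n$, without symmetry. The values $p=1$ and $p=-n$ must be excluded, because (E) is then unsolvable for some $f$. For $p=1$ one needs $\int xf=0$, and for $p=-n$ there is the obstruction of Chou and Wang [CW].

Case (i) of Theorem B is the situation in which the energy is proper. There the idea of [GLW] applies directly, and the resulting existence statement may overlap with [LY]. In case (ii) the energy need not be proper, and different compactness and topological arguments are required. To my knowledge this case is new even as an existence theorem for (E).

For example, let $q>0$ and $p\le2-n$. By Theorems A and B, the equation

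$$\det(\nabla^2h+h\,\mathrm{Id})=\eta f\,(h^{p-1}+h^{q-1})$$

has a smooth positive solution of any prescribed volume, for every $f$, except possibly at the $n-1$ values of $p$ in (1.1). I do not know whether existence can fail at those values. Non-symmetric data with $p\ge1$, and rough data, are not treated here.

## 2. Preliminaries

Write $\psi=1/\varphi$ and $g(s)=s\psi(s)$, so that $p=sg'/g$. Let $\Phi_\pm\ge0$ be the positive and negative parts of $\Phi$. Integrals are over $\mathbb S^{n-1}$ unless indicated. The letters $c,C$ denote positive constants, and $X\approx Y$ means $cY\le X\le CY$.

Let $K$ have volume $V$ and width function $w(x)=h(x)+h(-x)$. We use these standard facts [Sch]. If $\operatorname{diam}K\le R$, then $w\ge c(R,V)$. If the centroid of $K$ is the origin, then $w\le(n+1)h$. For any position of $K$,

$$\int w\,dS_K\le n(n+1)V,\qquad \int w^{-n}\le C.\tag{2.1}$$

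The first inequality follows by translating the centroid to the origin. The second is the Blaschke–Santaló inequality for $K-K$.

Equation (F) is parabolic, and $\eta$ is a smooth function of the positive function $h\in C^0$. Short-time existence, uniqueness and continuous dependence are therefore standard. Since $\frac d{dt}|K_t|=n|K_t|-nV$, the volume remains $V$. Since $h_t<h$,

$$K_t\subset e^{t-s}K_s\qquad(t\ge s).\tag{2.2}$$

Define

$$I=\int fg(h),\quad J=\int f\Phi(h),\quad Q=\frac{\eta f\psi(h)}{\det b},\quad d\nu=\frac{h\det b}{nV}dx.$$

Then $\eta=nV/I$ and $h_t=h(1-Q)$. Both $\nu$ and $Q\,d\nu=I^{-1}fg(h)\,dx$ are probability measures. Hence

$$-J'=D:=I\int(Q-1)^2d\nu.\tag{2.3}$$

Also, $h\ge\frac12\max h$ on a spherical cap of radius $\pi/3$. So a diameter bound gives $I\ge c$, that is, $\eta\le C$.

**Lemma 1.** *Suppose $C_0^{-1}\le h\le C_0$ on $[0,T)$. Then $T=\infty$, and $b^{-1}$ and all derivatives of $h$ are bounded. Every sequence $t_j\to\infty$ has a subsequence along which $h$ converges smoothly to a solution of (E). Consequently, if $T<\infty$, then $\min h\to0$ as $t\to T$.*

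*Proof.* We recall the estimates of [T] and [LL], to show that they need no symmetry. Put $F=hQ$, $H=\operatorname{tr}b^{-1}$ and $\mathcal L=\partial_t-Fb^{ij}\nabla_i\nabla_j$. We have $|\nabla h|\le C_0$, $\eta\approx1$ and $|\eta'|\le C(1+\max F)$. Differentiation gives

$$\mathcal Lh=h-nF+hFH,\qquad \mathcal LF\le F^2H+CF(1+\max F).$$

Let $W=F/(h-\varepsilon)$ with $\varepsilon=1/(2C_0)$. At a spatial maximum of $W$,

$$W_t\le CW(1+W)-\varepsilon W^2H,\qquad H\ge cW^{1/(n-1)}.$$

Thus $F\le C$ and $\det b\ge c$.

Next let $U=\log(\eta fg(h))$ and $\rho^2=h^2+|\nabla h|^2$. Take a frame in which $b$ is diagonal, with largest eigenvalue $b_{11}\ge1$. Differentiate $\log F=U-\log\det b$, using the symmetry of $\nabla b$ and $b_{ii,11}=b_{11,ii}+b_{ii}-b_{11}$. This gives

$$\mathcal Lb_{11}\le b_{11}+(n-2)F-Fb^{ii}b^{jj}b_{ij,1}^2-FU_{11},$$

$$\mathcal L(\rho^2/2)=\rho^2+(n-2)hF-F\langle\nabla h,\nabla U\rangle-F\operatorname{tr}b.$$

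Since $|U_{11}|\le Cb_{11}$, the first inequality yields $\mathcal L\log b_{11}\le1+CF$. At a space-time maximum with $t>0$ of

$$\log b_{11}+\rho^2/2-C_0(1+C_0^2)h$$

we obtain $0\le F(C-\operatorname{tr}b)$. So $b$ is bounded.

The equation is now uniformly parabolic and concave, and $\eta$ is Lipschitz. The Evans–Krylov and Schauder estimates bound all derivatives and give $T=\infty$. By (2.3), $D$ is integrable. Its derivative is bounded, so $D\to0$, and all limits satisfy $Q=1$. The last assertion follows because $e^{-t}h$ decreases. ∎

## 3. Proof of Theorem C

The use of the Blaschke–Santaló inequality in the next lemma follows [CW, BBC].

**Lemma 2.** *Assume (S) and let $\delta>0$. Bodies of volume $V$ satisfy $\int\Phi_-(\delta w)\le C_\delta$. If their diameters tend to infinity, then*

$$\int f_0\,\Phi(\delta w)\to\Phi(\infty)\int f_0$$

*for every continuous $f_0\ge0$ that is not identically zero.*

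*Proof.* The bound follows from $\Phi_-(s)\le Cs^{-n}$ and (2.1). For some unit vector $e$ we have $w(x)\ge\operatorname{diam}K\,|\langle x,e\rangle|$. So $w\to\infty$ in measure, and $\int f_0\Phi_+(\delta w)\to\Phi(\infty)\int f_0$. This suffices if $\Phi(\infty)=\infty$.

Otherwise, $\Phi_-(s)\le\varepsilon s^{-n}+C_\varepsilon\mathbf 1_{s<1}$ for every $\varepsilon>0$. Hence $\int\Phi_-(\delta w)\to0$. ∎

Under the hypotheses of Theorem C, uniqueness shows that $K_t$ remains invariant. Its centroid is therefore the origin, and

$$\int f\,\Phi\Big(\frac w{n+1}\Big)\le J(t)\le J(0)<\Phi(\infty)\int f.$$

By Lemma 2 the diameter is bounded. Then $h\ge w/(n+1)\ge c$, and Lemma 1 applies. ∎

## 4. An estimate from future existence

Without symmetry, $J$ alone need not control the diameter or the position of the origin. We extract that control from the fact that the solution continues to exist.

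Assume (R) and put $\Psi=1+|\Phi|$. There are $\Lambda\ge1$ and $\theta\in(0,1)$ such that

$$g\le C\Psi,\qquad \max\Big\{\frac{g(s)}{g(s')},\frac{\Psi(s)}{\Psi(s')}\Big\}\le\max\Big\{\frac s{s'},\frac{s'}s\Big\}^{\Lambda},\tag{4.1}$$

$$\psi(s')\le C_\ell\,\psi(s)(s/s')^{1-\theta}\qquad(0<s\le s'\le\ell).\tag{4.2}$$

Indeed, (4.2) and the ratio bound for $g$ follow by integrating $p(s)/s$. Integrating $g(r)/r$ over $[s/2,s]$ or $[s,2s]$ gives $g\le C\Psi$. Then $|s\Psi'|\le C\Psi$ gives the ratio bound for $\Psi$.

In particular, $\varphi(0+)=0$, and $g(s)\ge c_\ell s^\theta$ on $(0,\ell]$.

**Lemma 3.** *Assume (R). Let $\ell\ge1$ and $0<\tau\le1$, and suppose the solution exists on $[t_0,t_0+\tau]$. At time $t_0$ put $M=\int\Psi(w)$. Then, at that time,*

$$\int_{\{h\le\ell\}}\psi(h)\,w\le CM,\qquad I\le CM,\tag{4.3}$$

*and for all $\delta\in(0,1]$,*

$$\int f\,\Phi(\min(\ell,h))\ge\int f\,\Phi(\min(\ell,\delta w))-C\delta M.\tag{4.4}$$

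*Here $C$ depends only on $n,f,\varphi,\ell,\tau$.*

*Proof.* Keep $w$ fixed as the width function of $K_{t_0}$. By (2.1), (2.2) and the monotonicity of mixed volumes, on $[t_0,t_0+\tau]$ we have

$$h\le ew,\qquad\int w\det b\le e^{n-1}n(n+1)V.$$

Define

$$\beta(s)=\int_{\min(s,2\ell)}^{2\ell}\frac{\psi(r)}r\,dr,\quad Y(t)=\int f\beta(h)w,\quad Z(t)=\int_{\{h<2\ell\}}f\psi(h)w.$$

By (4.2), $Y\le CZ$. The function $Y$ is Lipschitz. For almost every $t$, Cauchy–Schwarz gives

$$Y'=\int_{\{h<2\ell\}}f\psi(h)w\,(Q-1)\ge\frac{\eta Z^2}{\int w\det b}-Z\ge Z\Big(\frac{cZ}I-1\Big).\tag{4.5}$$

We now bound $I$. Where $h<\min(1,\delta w)$, we have $g(h)\le\delta\psi(h)w$. Elsewhere either $1\le h\le ew$ or $\delta w\le h<1$. Since $\Psi$ decreases on $(0,1]$ and increases on $[1,\infty)$, (4.1) gives $g(h)\le C\delta^{-\Lambda}\Psi(w)$ there. Therefore

$$I\le\delta\int_{\{h<1\}}f\psi(h)w+C\delta^{-\Lambda}M.\tag{4.6}$$

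Let $\gamma=1/(1+\Lambda)$. If $Z\ge M$, the choice $\delta=(M/Z)^\gamma$ gives $I\le CZ(M/Z)^\gamma$. By (4.5), the function $y=Y/M$ satisfies

$$y'\ge c\,y^{1+\gamma}$$

whenever $y$ exceeds a fixed constant. As $y$ stays finite for a time $\tau$, it follows that $y(t_0)\le C$.

On $(0,\ell]$ we have $\psi\le C\beta$ by (4.1). This proves the first bound in (4.3). The second follows from (4.6) with $\delta=1$.

Finally, where $h<\min(\ell,\delta w)$, (4.2) gives

$$\Phi(\min(\ell,\delta w))-\Phi(h)\le C\delta\psi(h)w.$$

Elsewhere $\min(\ell,h)\ge\min(\ell,\delta w)$. Integrating gives (4.4). ∎

## 5. Proof of Theorem A

### Part (a)

Let $T(z)$ be the existence time of the solution $K_t^z$ starting from $K-z$. Put $u=e^{-t}h$, so that

$$-u_t\det b[u]=e^{-nt}\eta f\,g(e^tu).$$

On bounded time intervals, the diameters are bounded independently of $z$. Thus $\eta\le C$, and Lemma 3 gives $\eta\ge c(\tau)$ when $t<T(z)-\tau$. By (4.1), on such intervals

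$$-u_t\det b[u]\le Cg(u)\quad(t<T(z)),\tag{5.1}$$

$$-u_t\det b[u]\ge c_\tau g(u)\quad(t<T(z)-\tau).\tag{5.2}$$

We use the following comparison principle in the time range of (5.2). Let $v>0$ be smooth, with $-v_t\det b[v]<c_\tau g(v)$. If $u<v$ at some time, then $u<v$ afterwards. Indeed, at a first touching point we would have $0<b[u]\le b[v]$ and $0<-u_t\le-v_t$, contradicting (5.2).

*Step 1: $T(z)\to0$ as $z\to\partial K$.* Suppose instead that $T(z_j)>2\tau$ and $d_j=\min h_{K-z_j}\to0$. Take

$$v=h_{K-z_j}-d_j+\omega(t),\qquad\omega'=-\varepsilon\omega^\theta,\qquad\omega(0)=2d_j.$$

Here $b[v]$ is bounded and $g(v)\ge c\,\omega^\theta$. So comparison applies for a small $\varepsilon$ independent of $j$. For large $j$, $\min v=\omega$ reaches zero before time $\tau$. This contradicts $u>0$.

*Step 2: $T$ is continuous wherever it is finite.* Lower semicontinuity follows from continuous dependence. Suppose $z_j\to z$, $T=T(z)<\infty$ and $T(z_j)>T+2\tau$. Let $u,u_j$ correspond to $z,z_j$. For $t_1<T$ put

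$$v(x,t)=2u\big(x,t_1+\varepsilon(t-t_1)\big).$$

By (5.1) and (4.1), $-v_t\det b[v]\le C\varepsilon g(v)$, with $C$ independent of $t_1$. Fix $\varepsilon$ with $C\varepsilon<c_\tau$. Then choose $t_1$ so close to $T$ that

$$t_2:=t_1+(T-t_1)/\varepsilon<T+\tau.$$

For large $j$ we have $u_j<v$ at time $t_1$, and hence on $[t_1,t_2)$. By Lemma 1, $\min v\to0$ as $t\to t_2$. This contradicts $T(z_j)>t_2$.

*Step 3: degree.* Suppose $T(z)<\infty$ for all $z\in\operatorname{int}K$. Setting $T=0$ on $\partial K$ makes $T$ continuous on $K$. Define

$$L_z=\bigcap_{t<T(z)}e^{-t}K_t^z\quad(z\in\operatorname{int}K),\qquad L_z=K-z\quad(z\in\partial K).$$

The convex body $L_z$ has volume $e^{-nT(z)}V>0$, and $0\in\partial L_z$ by Lemma 1. Its centroid is an interior point, so $G(z):=\int_{L_z}y\,dy\ne0$.

The map $G$ is continuous. To see this at an interior point $z$, take $t<T(z)$ close to $T(z)$. Then $K_t^{z'}$ depends continuously on $z'$ near $z$, and

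$$|e^{-t}K_t^{z'}\setminus L_{z'}|=V\big(e^{-nt}-e^{-nT(z')}\big)$$

is small. At a boundary point use $t=0$.

On $\partial K$ we have $G(z)=V(\bar z-z)$, where $\bar z$ is the centroid of $K$. This map has nonzero degree about $0$. So $G$ vanishes somewhere in $K$, a contradiction. ∎

### Part (b)

For an immortal solution, Lemma 3 applies at every time with $\tau=1$. By (4.4) with $\ell=1$ and Lemma 2,

$$\int f\Phi_-(h)\le C_\delta+C\delta M.$$

Since $\max(h(x),h(-x))\ge w(x)/2$, Lemma 2 and (4.1) give

$$\int f\Phi_+(h)\ge c\int\Phi_+(w/2)\ge c'M-C.$$

Choosing $\delta$ small yields $J(0)\ge J(t)\ge cM-C$. Thus $M$ and $J$ are bounded.

Suppose the diameter tends to infinity along some sequence of times. If $\Phi(\infty)=\infty$, Lemma 2 gives $M\to\infty$, a contradiction. If $\Phi(\infty)<\infty$, then (4.4) and the proof of Lemma 2 give

$$J(0)\ge\Phi(\ell)\int f-C_\ell\,\delta.$$

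Let $\delta\to0$ and then $\ell\to\infty$. This contradicts $J(0)<\Phi(\infty)\int f$.

So the diameter is bounded, and $w\approx1$. By (4.3),

$$\eta\approx1,\qquad\int\psi(h)\le C\qquad\text{for all }t.\tag{5.3}$$

Now let $K_{t_j}\to K_\infty$ with $t_j\to\infty$. Since $D$ is integrable, we can increase $t_j$ by $o(1)$ so that $D(t_j)\to0$. This does not change the limit, by (2.2) and conservation of volume. We may assume $\eta(t_j)\to\eta_\infty>0$. By (2.3),

$$\int|\eta fg(h)-h\det b|\le nV\sqrt{D/I}\to0.$$

Weak convergence of surface area measures gives $\varphi(h_\infty)\,dS_{K_\infty}=\eta_\infty f\,dx$ on $\{h_\infty>0\}$. By (5.3) and Fatou's lemma, $\{h_\infty=0\}$ has Lebesgue measure zero. As $\varphi(0)=0$, both measures vanish on that set. ∎

### Part (c)

Let $d=h(x_0)=\min h$, and let $R$ bound the diameter. Then $h(x)\le d+R|x-x_0|$. By (4.2) and (5.3),

$$\int_0^1\psi(d+Rs)\,s^{n-2}ds\le C.$$

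If $d\to0$ along a sequence of times, Fatou's lemma contradicts the hypothesis. ∎

### Part (d)

Call an object *axial* if it is invariant under the group $O(n-1)$ fixing $e_n$. Choose a smooth axial $f_0\ge0$, not identically zero, that vanishes on $\{x_n\le0\}$. Put $f=f_0+\varepsilon$. Let $K$ be the centred ball of volume $V$, with diameter $R_0$.

Apply Step 3 of part (a) to points $z$ on the axis. Then $G(z)$ lies on the axis, and the intermediate value theorem replaces the degree. This gives an axial immortal solution.

Suppose that, for a sequence $\varepsilon\to0$, this solution has a smooth positive limit $h$. Since $\Phi$ is concave, (E) and (2.1) give

$$\int f\,\Phi\Big(\frac w{n+1}\Big)\le\int f\Phi(h)+\frac1\eta\int\Big(\frac w{n+1}-h\Big)\det b\le\Phi(R_0)\int f.$$

By Lemma 2, the diameters of these limits are bounded by some $R$ independent of $\varepsilon$. Hence $h(e_1)=w(e_1)/2\ge c_0>0$. The surface area $\eta\int f\psi(h)$ is bounded and $\psi(h)\ge\psi(R)$, so $\eta\le C$.

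Put $m=n-1$ and $y_0=2R/c_0$. Extend $h$ homogeneously and set $u(y)=h(ye_1-e_n)$ for $0\le y\le y_0$. Then $u$ is convex, $u'(0)=0$, and

$$\big((u')^m\big)'=\frac{m\eta\varepsilon\,y^{m-1}}{(1+y^2)^{(n+1)/2}}\,\psi\Big(\frac u{\sqrt{1+y^2}}\Big)\approx\eta\varepsilon\,y^{m-1}\psi(u).$$

Since $\psi(u(y))$ is nonincreasing, integration gives $u'(y/2)\ge cu'(y)$. Therefore $u\ge c\sigma$, where $\sigma=yu'$. Using $\sigma'\ge u'$, we obtain

$$\big((u')^{2m}\big)'\le C\varepsilon\,\sigma^{n-2}\psi(\sigma)\,\sigma'.$$

Thus $u'(y_0)^{2m}\le C\varepsilon\int_0^{Ry_0}s^{n-2}\psi(s)\,ds\to0$. But convexity gives

$$u'(y_0)\ge\frac{u(y_0)-u(0)}{y_0}\ge h(e_1)-\frac R{y_0}\ge\frac{c_0}2.$$

This contradiction proves (d) for all small $\varepsilon$. ∎

## 6. Proof of Theorem B

### 6.1. The energy of elongated bodies

For a body $K$ of volume $V$, let $A=A(K)$ be the positive square root of its covariance matrix. Let $a_1\le\dots\le a_n$ be the eigenvalues of $A$. A centred body with identity covariance lies between two centred balls whose radii depend only on $n$ [KLS]. Hence

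$$w(x)\approx|Ax|,\qquad a_1\cdots a_n\approx1.$$

When $0\in\operatorname{int}K$, put $d=\min h$ and $\kappa=\min(h/w)\le1$. The next lemma refines a polar-body estimate of [GLW].

**Lemma 4.** *For any $\varphi$, we have $\int\Phi_-(h)\ge c\,\kappa^{-1}d^n\Phi_-(2d)$.*

*Proof.* The polar body $K^\circ$ contains the ellipsoid $\{|Ay|\le c\}$. It also contains a point $y$ with $w(y)=1/\kappa$, and so with $|Ay|\ge c/\kappa$. Thus $|K^\circ|\ge c/\kappa$.

Let $y_0\in K^\circ$ have the maximal norm $1/d$. The set $\frac34y_0+\frac14K^\circ$ lies in $K^\circ\cap\{|y|\ge1/(2d)\}$. Therefore

$$4^{-n}|K^\circ|\le\frac1n\int_{\{h\le2d\}}h^{-n}\le d^{-n}|\{h\le2d\}|.$$

The claim follows because $\Phi_-$ is nonincreasing. ∎

For the rest of this subsection assume (ii), which implies (R). Put

$$\alpha=-n-p_0>0,\qquad N=a_1^n\Psi(a_1),\qquad P=\Psi(a_n).$$

By l'Hôpital's rule,

$$g(s)/\Phi_-(s)\to n+\alpha\qquad(s\to0).\tag{6.1}$$

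So $s\Psi'/\Psi\to-n-\alpha$, and $s^{n+\alpha/2}\Psi(s)$ decreases near $0$. Also $\log\Psi(s)/\log s\to q$ as $s\to\infty$.

As $a_n\to\infty$ we have $\log(1/a_1)\approx\log a_n$, and

$$\log N=(\alpha+o(1))\log(1/a_1),\qquad\log P=(q+o(1))\log a_n.\tag{6.2}$$

For large $a_n$ we claim

$$1+\int\Phi_+(h)\approx P,\qquad\int\Phi_-(h)\ge cN/\kappa.\tag{6.3}$$

The first estimate holds because $h\le Ca_n$ everywhere and $h\ge ca_n$ on a cap of fixed size. The second follows from Lemma 4 and $d\le Ca_1$.

Recall that $w\ge ca_1$. For fixed $C_1$, on $\{w\le C_1\}$ we therefore have $\Psi(w)\le CN(a_1/w)^{\alpha/2}w^{-n}$. By (2.1), for every $L>0$,

$$\int_{\{La_1\le w\le C_1\}}\Psi(w)\le CL^{-\alpha/2}N.\tag{6.4}$$

In particular,

$$\int\Phi_-(\delta w)\le C_\delta N,\qquad M=\int\Psi(w)\le C(N+P).\tag{6.5}$$

### 6.2. Compactness

**Proposition 5.** *Under (i) or (ii), a solution along which $J$ is bounded below is regular.*

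*Proof.* On any time interval where $\int\Phi_+(h)$ is bounded, so is $\int\Phi_-(h)$. Lemma 4 then gives $d\ge c$, and $V\ge c\,d^{n-1}\max h$ bounds $h$ above. This proves case (i).

In case (ii), the same observation and (2.2) show that $T=\infty$. It remains to bound the diameter. Since $D$ is integrable, (2.2) reduces this to a bound at times when $D\le1$. Suppose that $a_n\to\infty$ along a sequence of such times. Then $N\to\infty$.

*Step 1: the two parts of the energy balance.* By (4.4) with $\ell=1$ and (6.5),

$$\int f\Phi_-(h)\le C_\delta N+C\delta(N+P).$$

Together with (6.3) and $J\le J(0)$, this gives $P\le CN$ on choosing $\delta$ small. The lower bound for $J$ and (6.3) give $N/\kappa\le CP$. Consequently

$$P\approx N,\qquad h\approx w,\qquad I\le CN.\tag{6.6}$$

*Step 2: there is an intermediate axis.* Pass to a subsequence along which all ratios $a_i/a_1$ and $a_n/a_i$ converge in $[1,\infty]$. Call $i$ *short* if $a_i/a_1$ is bounded, and *long* if $a_n/a_i$ is bounded. No index is both. Let $k\in\{1,\dots,n-1\}$ be the number of short indices.

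If all other indices were long, we would have

$$k\log(1/a_1)=(n-k)\log a_n+O(1).$$

With (6.2) and $P\approx N$, this gives $kq=(n-k)\alpha$, contradicting (1.1). So some index $l$ is neither short nor long.

*Step 3: a Pohozaev identity.* We use an approximate, non-homogeneous version of the identity behind the obstruction in [CW]. Work in an eigenbasis of $A$. Let $B$ be diagonal, with $B_{ii}=1$ for short $i$, $B_{ll}=-k$, and all other entries zero.

Let $X=\nabla h+hx$ be the boundary point with normal $x$, and put $\zeta=\langle BX,x\rangle/h$. Since $\operatorname{tr}B=0$, the divergence theorem on $K_t$ gives $\int\zeta\,d\nu=0$.

We have $|X_i|\le Ca_i$ and $h\approx|Ax|$, so $\zeta$ is bounded. By (2.3) and (6.6),

$$\Big|\int fg(h)\zeta\Big|=I\Big|\int\zeta(Q-1)\,d\nu\Big|\le C\sqrt{ID}=o(N).\tag{6.7}$$

We now compute the same integral differently. Since $B$ vanishes on the long axes and $h\ge ca_n|x_n|$, we have $\zeta\to0$ in measure. On $\{h\ge1\}$ we have $g(h)\le CP$. So that set contributes $o(N)$.

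For the remaining part, let $\xi=Bx-\langle Bx,x\rangle x$. This tangent field has divergence $-n\langle Bx,x\rangle$ on the sphere. Moreover,

$$g(h)\zeta=\psi(h)\langle\nabla h,\xi\rangle+g(h)\langle Bx,x\rangle.$$

The Lipschitz function $\Phi_-(h)$ has gradient $-\psi(h)\nabla h\,\mathbf 1_{h<1}$. Integration by parts gives

$$\int_{\{h<1\}}fg(h)\zeta=\int_{\{h<1\}}\Big[f\,\big(g(h)-n\Phi_-(h)\big)\langle Bx,x\rangle+\Phi_-(h)\langle\nabla f,\xi\rangle\Big].$$

Fix $L$. On $\{w\le La_1\}$ we have, uniformly, $h\to0$ and $x_i\to0$ for every index $i$ that is not short. Hence $\langle Bx,x\rangle\to1$ and $\xi\to0$ there. By (6.1), the integrand on this set is $(\alpha+o(1))f\Phi_-(h)$.

On the rest of $\{h<1\}$, both the integrand and $\Phi_-(h)$ are $O(\Psi(w))$. By (6.4), their integrals there are $O(L^{-\alpha/2}N)$. As $L$ is arbitrary, (6.3) gives

$$\int fg(h)\zeta=\alpha\int f\Phi_-(h)+o(N)\ge cN.$$

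This contradicts (6.7). ∎

### 6.3. Choice of the initial position

In case (i) put $r=n$. In case (ii), let $r\ge1$ be the number of $k\in\{0,\dots,n-1\}$ with $kq<(n-k)\alpha$. By (1.1),

$$(r-1)q<(n-r+1)\alpha,\qquad\text{and}\qquad rq>(n-r)\alpha\ \text{ if }r<n.\tag{6.8}$$

Let $\mathcal C_j$ be the set of symmetric $n\times n$ matrices whose smallest eigenvalue has multiplicity exactly $j$. It is a submanifold of codimension $j(j+1)/2-1$. Its tangent space consists of the symmetric matrices whose compression to the lowest eigenspace is scalar; see [Ar]. The union $\mathcal C=\bigcup_{j\ge r}\mathcal C_j$ is closed. Put

$$\mu(K)=(\log A(K),\operatorname{centroid}K),\qquad\mathcal Z=\mathcal C\times\{0\}.$$

*Step 1: there is $J_*$ such that $J>J_*$ for all bodies of volume $V$ with $\mu\in\mathcal Z$.*

Such bodies satisfy $h\ge w/(n+1)$, so only sequences with $a_n\to\infty$ matter. These exist only if $r<n$. Since $a_1=\dots=a_r$, we have $a_1^ra_n^{n-r}\ge c$. Then (6.2) and (6.8) give $N=o(P)$. By (6.3) and (6.5),

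$$J\ge cP-CN-C\to+\infty.$$

*Step 2: a family with low energy on its boundary.*

After a volume-preserving affine map, assume that $K$ is centred and $A(K)=\lambda\,\mathrm{Id}$. For a traceless symmetric $r\times r$ matrix $\Sigma$, let $B_\Sigma$ be the traceless part of

$$\operatorname{diag}\big(\Sigma,\ (1+\log\operatorname{tr}e^\Sigma)\,\mathrm{Id}_{n-r}\big).$$

The added eigenvalue exceeds the largest eigenvalue of $\Sigma$ by an amount in $[1,1+\log r]$. For $z\in\operatorname{int}K$ put $K_{\Sigma,z}=e^{B_\Sigma}(K-z)$. Then

$$\mu_0(\Sigma,z):=\mu(K_{\Sigma,z})=\big(B_\Sigma+(\log\lambda)\mathrm{Id},\,-e^{B_\Sigma}z\big).$$

The smooth map $\mu_0$ meets $\mathcal Z$ only at $(\Sigma,z)=(0,0)$. There it meets $\mathcal C_r\times\{0\}$ transversally, by the description of the tangent space.

We claim that $J(K_{\Sigma,z})\to-\infty$ as $|\Sigma|\to\infty$, uniformly in $z$. In case (i) this follows from Lemma 4, since $d\le Ca_1\to0$. In case (ii) we have $a_r\approx a_n$, so $a_1^{r-1}a_n^{n-r+1}\le C$. Then (6.2) and (6.8) give $P=o(N)$, and (6.3) gives $J\le CP-cN\to-\infty$.

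For bounded $\Sigma$, Lemma 4 also gives $J\to-\infty$ as $z\to\partial K$. So there is a compact convex set

$$\mathcal B=\{|\Sigma|\le R\}\times(1-\varepsilon)K$$

with $J(K_{\Sigma,z})<J_*$ on $\partial\mathcal B$.

*Step 3: intersection modulo 2.*

Suppose no solution with initial parameter in $\mathcal B$ is regular. By Proposition 5, $J\to-\infty$ along each of them. Also $J'<0$ at all times, since $D=0$ would make the solution stationary from then on.

The first time at which $J\le J_*$ is therefore a continuous function on $\mathcal B$, and it vanishes near $\partial\mathcal B$. Evaluating $\mu$ at that time defines a continuous map $\mu_1$ on $\mathcal B$. It equals $\mu_0$ near $\partial\mathcal B$, and it misses $\mathcal Z$ by Step 1.

Take the linear homotopy from $\mu_0$ to $\mu_1$, reparametrized to be constant near its start. It misses the closed set $\mathcal Z$ on $(\partial\mathcal B\times[0,1])\cup(\mathcal B\times\{1\})$. By a small perturbation away from $\mathcal B\times\{0\}$, make it smooth and transverse to every $\mathcal C_j\times\{0\}$ with $j\ge r$.

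The codimension of $\mathcal C_r\times\{0\}$ equals $\dim\mathcal B$. For $j>r$, the codimension is at least $\dim\mathcal B+r+1$, which exceeds $\dim\mathcal B+1$. So the homotopy misses the strata with $j>r$.

The preimage of $\mathcal Z$ is then a compact one-dimensional manifold with exactly one boundary point. This is impossible. Hence some $K_{\Sigma,z}$ gives a regular solution.

If $f$ and $K$ are origin-symmetric, repeat the argument with $z=0$, omitting the centroid from $\mu$. ∎

## 7. Proof of Theorem D

We use Simon's method [Si], which Andrews [A1] applied to homogeneous flows. The nonlocal term is handled by treating the Lagrange multiplier as an independent variable.

Let $\bar h$ be a subsequential limit of a regular solution, with constant $\bar\eta$ in (E). For $y=(h,\lambda)$ near $\bar y=(\bar h,1/\bar\eta)$ in $C^{2,1/2}\times\mathbb R$, define

$$E(y)=\int f\Phi(h)-\lambda\big(\operatorname{Vol}(h)-V\big),\qquad\operatorname{Vol}(h)=\frac1n\int h\det b.$$

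Its gradient in $L^2\times\mathbb R$, whose norm we denote by $\|\cdot\|$, is

$$\mathcal M(y)=\big(f\psi(h)-\lambda\det b,\ V-\operatorname{Vol}(h)\big).$$

The functions $\Phi$ and $\psi$ are analytic, and $C^{0,1/2}$ is a Banach algebra. So $E$ is analytic, and $\mathcal M$ is an analytic map into $C^{0,1/2}\times\mathbb R$.

We claim that for some $\vartheta\in(0,\frac12]$ and all $y$ near $\bar y$,

$$|E(y)-E(\bar y)|^{1-\vartheta}\le C\|\mathcal M(y)\|.\tag{7.1}$$

The operator $L=d\mathcal M(\bar y)$ is self-adjoint, and is elliptic up to a finite-rank term. Let $\Pi$ be the orthogonal projection onto its finite-dimensional kernel. Then $L+\Pi$ is an isomorphism, both between the Hölder spaces above and from $W^{2,2}\times\mathbb R$ to $L^2\times\mathbb R$. Thus $\mathcal N(y)=\mathcal M(y)+\Pi(y-\bar y)$ has a local analytic inverse.

Put $v=\Pi(y-\bar y)$ and $y_s=\mathcal N^{-1}(v+s\mathcal M(y))$ for $0\le s\le1$, so that $y_1=y$. Near $\bar y$, the derivative $d\mathcal N$ is close to $L+\Pi$ in the Sobolev operator norm. Hence $\|\partial_sy_s\|_{W^{2,2}\times\mathbb R}\le C\|\mathcal M(y)\|$. It follows that

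$$\|\mathcal M(y_s)\|\le C\|\mathcal M(y)\|,\qquad|E(y)-E(y_0)|\le C\|\mathcal M(y)\|^2.$$

The analytic function $\Gamma=E\circ\mathcal N^{-1}$ on $\ker L$ satisfies $\Gamma(v)=E(y_0)$ and $|\nabla\Gamma(v)|\le C\|\mathcal M(y_0)\|$. The finite-dimensional Łojasiewicz inequality $|\Gamma(v)-\Gamma(0)|^{1-\vartheta}\le C|\nabla\Gamma(v)|$ now gives (7.1).

Along the flow take $\lambda=1/\eta(t)$. Then

$$E=J,\qquad\mathcal M=\Big(-\frac{\det b}{\eta h}\,h_t,\ 0\Big),\qquad-J'\approx\|h_t\|_{L^2}^2.$$

Also $J$ decreases to $E(\bar y)$. If it reaches that value, the solution is stationary from then on. Otherwise (7.1) gives

$$-\frac d{dt}\big(J-E(\bar y)\big)^\vartheta\ge c\|h_t\|_{L^2}\tag{7.2}$$

while $y$ is near $\bar y$. By Lemma 1 and interpolation, this holds whenever $\|h-\bar h\|_{L^2}<\varepsilon$, for some fixed $\varepsilon>0$.

Start at a time when $\|h-\bar h\|_{L^2}$ and $J-E(\bar y)$ are sufficiently small. Integrating (7.2) shows that $h$ never leaves this neighbourhood and has finite $L^2$ length. So $h\to\bar h$ in $L^2$, and in $C^\infty$ by interpolation. ∎
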